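# The simple axial algebras of Jordan type one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple primitive axial algebras of Jordan type ½, of arbitrary dimension, over algebraically closed fields of characteristic different from 2. It was conjectured that every connected algebra of Jordan type ½ is a Jordan algebra or a quotient of a Matsuo algebra. We show that this holds for simple algebras exactly when the characteristic is not 3, and that without simplicity it fails in every characteristic. We also prove that an algebra of Jordan type ½ generated by finitely many axes is finite-dimensional.

## 1. Introduction

Chayet and Garibaldi [CG], De Medts and Van Couwenberghe [DV] and Desmet [D1] study commutative algebras that do for other algebraic groups what the Albert algebra does for $F_4$. The general framework is that of *axial algebras*, which are generated by idempotents with a prescribed Peirce decomposition. Its basic classification problem is to find all algebras whose generating idempotents behave as in the Albert algebra.

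Throughout, $F$ is a field of characteristic different from 2, algebras are commutative, and $L_x$ is multiplication by $x$. An *axis* of $A$ is a nonzero idempotent $a$ such that $A=Fa\oplus A_0\oplus A_{1/2}$, where $A_\lambda=A_\lambda(a)$ is the $\lambda$-eigenspace of $L_a$, and
$$A_0A_0\subseteq A_0,\qquad A_0A_{1/2}\subseteq A_{1/2},\qquad A_{1/2}A_{1/2}\subseteq Fa\oplus A_0 .$$
We say that $A$ is *of Jordan type* if it is generated by axes. Such an algebra has a canonical bilinear form, whose radical is an ideal. We write $\bar A$ for the quotient by this radical. A set of axes is *connected* if the relation $(a,b)\ne0$ makes it a connected graph, and $A$ is connected if such a set spans it.

There are two standard sources of examples. The first is Jordan algebras generated by axes. The second is *Fischer spaces*, the geometric form of 3-transposition groups. A Fischer space $\mathcal P$ has lines of size three, and two points lie on at most one line. For each point $p$, let $\sigma_p$ be the permutation that swaps the other two points of every line through $p$ and fixes all remaining points. It is required to preserve lines. The *Matsuo algebra* $M(\mathcal P)$ has basis $\mathcal P$, with $p^2=p$, with $pq=\frac14(p+q-r)$ for each line $\{p,q,r\}$, and with $pq=0$ otherwise.

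**Conjecture** ([MS]; [GSS, Conjecture 1]). *Every connected algebra of Jordan type is a Jordan algebra or a quotient of a Matsuo algebra.*

### Previous results

Hall, Rehren and Shpectorov [HRS] solved the analogous problem, and proved finite-dimensionality for finitely many generators, when the eigenvalue ½ is replaced by any $\eta\neq 0,1,\frac12$. For the eigenvalue ½ the following was known.

- Algebras generated by three axes are Jordan, of dimension at most 9 (Gorshkov–Staroletov [GSt]). Four axes generate dimension at most 81 (De Medts–Rowen–Segev [DRS]).
- In characteristic 0, an algebra with finitely many axes is a Matsuo quotient (Gorshkov–Shpectorov–Staroletov [GSS]). This rests on their theory of solid subalgebras. Desmet [D2] extended that theory and used it to characterize the Jordan algebras.
- The Jordan quotients of finite Matsuo algebras in characteristic 0 are determined in [GMS]. The derivations of finite Matsuo algebras outside characteristic 3 are determined in [D3].

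The 2026 problem list [GSh] records no examples beyond the two standard sources. To my knowledge the conjecture was open even for finite-dimensional simple complex algebras, and finite-dimensionality was open for five generators.

### New results

Section 5 defines an algebra $T(\Phi)$ of dimension $3|\Phi|/2$ for each simply laced root system $\Phi$. It also defines a quaternionic algebra $P_I(\mathbb H)$ of dimension $10\binom{|I|}2$ and an octonionic algebra $P_3(\mathbb O)$ of dimension 108. Index sets $I$ may be infinite.

**Theorem A.** *Let $A$ be a simple algebra of Jordan type over an algebraically closed field. Then one of the following holds.*

1. *$A$ is a Jordan algebra.*
2. *The set of all axes of $A$ is a connected Fischer space $\mathcal P$, and $A\cong\bar M(\mathcal P)$.*
3. *$A\cong\bar T(\Phi)$, where $\Phi$ is $\mathsf D_I$ with $|I|\ge4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$.*
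4. *$A\cong\bar P_I(\mathbb H)$ with $|I|\ge4$.*
5. *$A\cong\bar P_3(\mathbb O)$.*

*The algebras in (3)–(5) are simple and are not Jordan algebras.*

The Jordan algebras in (1) are classically known, and Fischer spaces were classified by Cuypers and Hall [CH]. For any $A$ of Jordan type, $\bar A$ is a direct sum of simple algebras. So Theorem A describes every such algebra modulo its radical.

**Theorem B.**

1. *Over an algebraically closed field of characteristic different from 2 and 3, the conjecture holds for simple algebras.*
2. *Over an algebraically closed field of characteristic 3, the simple counterexamples are exactly the algebras in Theorem A(3).*
3. *Over every field of characteristic different from 2 and 3, there is a connected counterexample of dimension 18 generated by four axes.*

**Theorem C.** *Over any field of characteristic different from 2, an algebra generated by finitely many axes is finite-dimensional.*

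The main tool is a structure theorem that does not assume simplicity. It says that every algebra of Jordan type is a Fischer space of Jordan algebras.

**Theorem D.** *Let $A$ be of Jordan type over an algebraically closed field. Its axes are canonically partitioned into "cells" $B_p$, indexed by the points of a Fischer space $\mathcal P$, such that:*

1. *If $a\in B_p$, $b\in B_q$ and $p\ne q$, then $(a,b)=\frac14$ when $p,q$ are collinear, and $(a,b)=0$ otherwise.*
2. *The Peirce reflection $\tau_a$ of $a\in B_p$ maps $B_q$ to $B_{\sigma_p(q)}$.*
3. *The span $J_p$ of $B_p$ is a Jordan subalgebra, and $[L_x,L_y]$ is a derivation of $A$ for all $x,y\in J_p$.*

We do not list the possible radicals of non-simple algebras.

## 2. Preliminaries

Let $A$ be of Jordan type. For an axis $a$, let $\tau_a$ be the automorphism equal to $-1$ on $A_{1/2}$ and to $1$ on $Fa\oplus A_0$. Then $\tau_{ga}=g\tau_ag^{-1}$ for $g\in\operatorname{Aut}A$. A set $Y$ of axes is *closed* if $\tau_aY=Y$ for all $a\in Y$. We write $\langle\!\langle a,b\rangle\!\rangle$ for the subalgebra generated by $a$ and $b$. We use three known results on axial algebras.

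**(K1)** [HSS] There is a unique symmetric bilinear form on $A$ with $(xy,z)=(x,yz)$ and $(a,a)=1$ for every axis $a$.

The component of $x$ in $Fa$ is $(a,x)a$. Hence, for axes $a,b$,
$$\tau_ax=x+4(a,x)a-4ax, \tag{1}$$
$$\tau_ab-\tau_ba=\bigl(4(a,b)-1\bigr)(a-b). \tag{2}$$
By (1), a closed set of axes spans a subalgebra. In particular, the axes span $A$. An ideal that is not orthogonal to an axis $a$ contains $a$. So $\bar A$ is simple whenever $A$ is connected.

**(K2)** [GSS, D2] Let $a\neq b$ be axes. If $(a,b)\ne\frac14$, then $[L_a,L_b]$ is a derivation. If $[L_a,L_b]$ is a derivation, then every idempotent of $\langle\!\langle a,b\rangle\!\rangle$, other than zero and an identity element of that subalgebra, is an axis of $A$. If $[L_a,L_b]$ is a derivation for all pairs of axes, then $A$ is Jordan.

**(K3)** ([HRS]; see also [GSS]) Let $F$ be algebraically closed and let $a\ne b$ be axes. Then $\langle\!\langle a,b\rangle\!\rangle$ contains the following curve $\Gamma(a,b)$ of idempotents $c(z)$ through $a$.

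- If $(a,b)\ne0,1$, the subalgebra is a 3-dimensional simple spin factor, with identity $f$, say. The curve is the conic $c(z)=\frac12f+zx_++z^{-1}x_-$, $z\in F^\times$, and it contains $b$. We have
$$\tau_{c(z)}c(w)=c(z^2/w),\qquad (c(z),c(w))=\tfrac14(2+z/w+w/z). \tag{3}$$
- If $(a,b)=1$, then $c(z)=(1-z)a+zb+z(1-z)(2ab-a-b)$.
- If $(a,b)=0$, then $c(z)=a+z\,ab$, and $a(ab)=\frac12ab$. (The curve is a point if $ab=0$.)

In the last two cases $\tau_{c(z)}c(w)=c(2z-w)$ and $(c(z),c(w))=1$. In every case the tangent space at $a$ is spanned by the component $b_{1/2}\in A_{1/2}(a)$ of $b$.

**Lemma 2.1.**

(a) *An element $x\in A$ is an axis if and only if $x^2=x$, $(x,x)=1$, and formula (1) defines an automorphism $\tau_x$ with $\tau_x^2=1$. So the axes in a finite-dimensional subspace form a Zariski closed set.*

(b) *Let $E$ be a space with a symmetric bilinear form, spanned by a set $Y$ of vectors of norm 1. For each $a\in Y$, let $\tau_a$ be an isometry with square 1 that fixes $a$ and preserves $Y$. Assume (2) and $\tau_{\tau_ab}=\tau_a\tau_b\tau_a$ for $a,b\in Y$. Then (1) defines an algebra of Jordan type on $E$, with the given form, in which the elements of $Y$ are axes.*

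(c) *A bijection between closed spanning sets of axes of $A$ and $A'$ that preserves the form and the operation $(a,b)\mapsto\tau_ab$ induces an isomorphism $\bar A\cong\bar A'$.*

(d) *Let $Y$ be a closed spanning set of axes in which any distinct $a,b$ satisfy $ab=0$ or $(a,b)=\frac14$. Then $Y$ is a Fischer space and $A$ is a quotient of $M(Y)$.*

*Proof.* (a) The conditions are necessary. Conversely, $L_x=\frac14(1-\tau_x)+(x,\cdot)x$, where $\tau_x$ is self-adjoint and fixes $x$. So $L_x$ is $\frac12$ on the $(-1)$-eigenspace of $\tau_x$, and is $0$ on the fixed vectors orthogonal to $x$. The multiplication rules follow from the grading by $\tau_x$, together with $(x,A_0A_0)=(xA_0,A_0)=0$.

(b) Define $L_a$ by the formula just given. Equation (2) says that $L_ab=L_ba$. So linear relations among the $a$ hold among the $L_a$, and we obtain a commutative product. The form is associative because each $L_a$ is self-adjoint. The conjugation identity makes each $\tau_a$ an automorphism. Now argue as in (a).

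(c) Linear relations modulo the radical are determined by the form, and the product is determined by (1).

(d) If $a\ne b$ and $(a,b)=\frac14$, then $\tau_ab=\tau_ba$ by (2), and this axis differs from $a$ and $b$. Take the triples $\{a,b,\tau_ab\}$ as lines. Then $\sigma_a=\tau_a|_Y$, and (1) is the Matsuo product. ∎

## 3. Proof of Theorem D

In Sections 3–6, $F$ is algebraically closed. Call axes $a,a'$ *joined* if either

- (i) $(a,a')\notin\{0,\frac14\}$, or
- (ii) $a'=\tau_ba$ for some axis $b$ with $(a,b)=0$.

This relation is symmetric. The *cells* are the classes of the equivalence relation that it generates. Automorphisms permute the cells. Since $\tau_a$ fixes $a$, it preserves the cell of $a$, so cells are closed. They are also connected, because $(a,a')=1$ in case (ii).

**Lemma 3.1.** *Every finite subset of a cell $B$ lies in the image of a morphism from an irreducible variety to a finite-dimensional subspace of $A$, all of whose values lie in $B$.*

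*Proof.* Let $a\neq a'$ be joined axes in $B$. We first find an irreducible curve $\Gamma\subseteq B$ containing $a$ and a point $m$ with $\tau_ma=a'$.

In case (i), take $\Gamma=\Gamma(a,a')$. It consists of axes by (K2). It lies in $B$ because any two of its points are joined to a general third point. In case (ii), take $\Gamma=\Gamma(a,b)$. The axes $b+z\,ab$ are orthogonal to $a$, and $\tau_{b+z\,ab}\,a=a-(4+2z)ab$. So every point of $\Gamma$ is joined to $a$. In both cases the formulas in (K3) supply $m$.

Now choose a chain $a_0,\dots,a_k$ of successively joined axes that visits the given finite set. Let $\Gamma_i$ and $m_i$ be the curve and point for the pair $a_{i-1},a_i$. Consider the morphism
$$\Gamma_1\times\dots\times\Gamma_k\to B,\qquad (x_i)\mapsto(\tau_{x_k}\tau_{a_{k-1}})\cdots(\tau_{x_1}\tau_{a_0})\,a_0 .$$
It takes the value $a_j$ when $x_i=m_i$ for $i\le j$ and $x_i=a_{i-1}$ for $i>j$. ∎

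Consequently, if a product of polynomial functions vanishes on a cell, or on a product of two cells, then one factor vanishes there identically. We refer to this as *irreducibility*.

*Proof of Theorem D.* For distinct cells $B,B'$, the form takes only the values $0$ and $\frac14$ on $B\times B'$. By irreducibility it is constant there. Let $a\in B$ and $b\in B'$.

If the constant is $0$, then $\tau_ab$ is joined to $b$, so $\tau_aB'=B'$.

If it is $\frac14$, then $\tau_ab=\tau_ba$ by (2), so $\tau_aB'=\tau_bB$. This cell $B''$ is therefore independent of both $a$ and $b$. It differs from $B$ and $B'$, because $\tau_aB=B$ and $\tau_bB'=B'$. Declare $\{B,B',B''\}$ to be a line. Any two of its members determine the third in the same way.

The permutation $\sigma_B$ is induced by the automorphism $\tau_a$, so it preserves lines. Thus the cells form a Fischer space, and parts (1) and (2) hold.

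For part (3), by linearity and (K2), it suffices to show that $[L_c,L_a]$ is a derivation for all $c,a\in B$. Its failure to be a derivation is a bilinear function $\Delta(c,a)$. By (K2), $\bigl((c,a)-\frac14\bigr)\Delta(c,a)=0$. So irreducibility gives $\Delta=0$ on $B\times B$, unless the form is identically $\frac14$ there.

That exception can occur only in characteristic 3. Every join in $B$ then has the form $a'=\tau_ba$, where $b$ and $\tau_ab$ lie in a cell orthogonal to $B$. By (2), $a'-a=\tau_ab-b$. Hence, for $c\in B$, (K2) gives
$$\Delta(c,a')-\Delta(c,a)=\Delta(c,\tau_ab)-\Delta(c,b)=0 .$$
So $\Delta(c,\cdot)$ is constant on $B$, and it vanishes at $c$. ∎

Let $N_p$ be the group generated by all $\tau_a\tau_{a'}$ with $a,a'\in B_p$, and let $N$ be generated by all the $N_p$. Then $N$ is normal in $\operatorname{Aut}A$. By Theorem D(2) it preserves every cell, so each $N_p$ is normal in $N$.

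## 4. Proof of Theorem C

We use two known finiteness theorems.

- A group generated by finitely many members of a conjugation-invariant set of involutions, whose pairwise products have order at most 3, is finite [CH].
- A Lie algebra $\mathfrak g$ in characteristic different from 2 that is generated by finitely many *extremal* elements, meaning elements $x$ with $[x,[x,\mathfrak g]]\subseteq Fx$, is finite-dimensional ([CSUW], building on work of Zelmanov and Kostrikin).

**Lemma 4.1.** *A Jordan algebra $J$ generated by finitely many axes $a_i$ is finite-dimensional.*

*Proof.* Let $J^-\oplus\mathfrak g_0\oplus J^+$ be its Tits–Kantor–Koecher Lie algebra, with
$$[[x^\pm,y^\mp],z^\pm]=\{x,y,z\}^\pm,\qquad \{x,y,z\}=(xy)z+x(yz)-y(xz).$$
For an axis $a$ we have $\{a,y,a\}=(a,y)a$. So the $a_i^\pm$ are extremal, and they generate a finite-dimensional Lie subalgebra. The element $[a_i^+,a_i^-]$ acts on $J^+$ as $L_{a_i}$. Hence this subalgebra contains all $(L_{a_{i_1}}\cdots L_{a_{i_k}}a_j)^+$. These span $J^+$, because $\tau_a=1-8L_a+8L_a^2$ and the orbits of the $a_j$ under the $\tau_{a_i}$ span $J$. ∎

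Call a subgroup $H\le GL(A)$ *small* if its linear span $FH\subseteq\operatorname{End}A$ is finite-dimensional. Call it *locally small* if its finitely generated subgroups are small.

**Lemma 4.2.** *The group $N$ is locally small.*

*Proof.* First consider $N_p$. By Lemma 4.1, finitely many elements of $B_p$ generate a finite-dimensional subalgebra $J'$, which is spanned by elements of $B_p$. By Theorem D(3), $\mathfrak l=L_{J'}+[L_{J'},L_{J'}]$ is a finite-dimensional Lie subalgebra of $\operatorname{End}A$.

Let $a\in B_p\cap J'$ and $x\in J'$, and let $u$ be the component of $x$ in $A_{1/2}(a)$. Multiplication by the other components commutes with $L_a$, so $[L_a,L_x]=[L_a,L_u]$. Write $L_u=U_++U_-$, where $U_+$ maps $A_0\to A_{1/2}\to Fa\to0$ and $U_-$ maps $Fa\to A_{1/2}\to A_0\to0$. Then
$$U_\pm=\tfrac12L_u\pm[L_a,L_u]\in\mathfrak l,\qquad U_\pm^3=0 .$$
So $\mathfrak l$ is spanned by operators $L_a$ and $U_\pm$, each of which satisfies a cubic equation. By the Poincaré–Birkhoff–Witt theorem, $\mathfrak l$ generates a finite-dimensional unital associative subalgebra of $\operatorname{End}A$. This subalgebra contains the $\tau_a$. Thus $N_p$ is locally small.

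It remains to show that the product of two locally small normal subgroups $H,K$ of $N$ is locally small. Let $H_0\le H$ and $K_0\le K$ be finitely generated. The conjugates $khk^{-1}$, with $h\in H_0$ and $k\in K_0$, lie in the finite-dimensional space $FK_0\cdot FH_0\cdot FK_0$. So finitely many of them span all the others, and the subgroup $H_1\le H$ that they generate is small. Since $K_0$ normalizes $H_1$, the product $H_1K_0$ is a small group containing $H_0$ and $K_0$. ∎

*Proof of Theorem C.* Extend scalars to the algebraic closure. Let $Y$ be a finite generating set of axes, and put $G=\langle\tau_y:y\in Y\rangle$.

Modulo $N$, the element $\tau_a$ depends only on the cell of $a$. By Theorem D, the images of $\tau_a$ and $\tau_b$ are equal, commute, or satisfy the braid relation. So $G/(G\cap N)$ is finite by [CH]. Hence $G\cap N$ is finitely generated, and it is small by Lemma 4.2. Therefore $G$ is small. Since $GY$ spans $A$, the algebra is finite-dimensional. ∎

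## 5. The algebras in Theorem A

Let $V$ carry a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. We use two Jordan algebras: the spin factor $F1\oplus V$, and the algebra $S^2V$ of self-adjoint operators of finite rank. Their axes are parametrized by unit vectors $v$.

| Algebra | Axis $[v]$ | $([u],[v])$ |
|---|---|---|
| $F1\oplus V$ | $\frac12(1+v)$ | $\frac12(1+\langle u,v\rangle)$ |
| $S^2V$ | the projection $v^2$ onto $Fv$ | $\langle u,v\rangle^2$ |

Both have a linear trace $t$ with $t([v])=1$, and in both $\tau_{[u]}[v]=[2\langle u,v\rangle u-v]$. If $V$ is a composition algebra with norm $\langle x,x\rangle$, this reads $\tau_{[u]}[v]=[u\bar vu]$. The composition algebras of dimension greater than 1 are $F\times F$, $\mathbb H=M_2(F)$ and $\mathbb O$. We identify the unit vector $(z,z^{-1})\in F\times F$ with $z\in F^\times$.

Let $\Phi$ be one of the root systems $\mathsf A_I=\{\epsilon_i-\epsilon_j\}$, $\mathsf D_I=\{\pm\epsilon_i\pm\epsilon_j\}$ (with $i\ne j$ in $I$), $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$. Normalize it by $\langle\alpha,\alpha\rangle=2$. The set $\Phi/\{\pm1\}$ is a Fischer space whose lines are the subsystems of type $\mathsf A_2$.

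Given one of the Jordan algebras $J$ above, form the vector space $\bigoplus_pJ_p$, with one copy of $J$ for each point $p$ of this Fischer space. Keep the form on each summand. For $x\in J_p$ and $y\in J_q$ with $p\neq q$, put $(x,y)=\frac14t(x)t(y)$ if $p,q$ are collinear, and $(x,y)=0$ otherwise.

**The algebra $T(\Phi)$.** Take $J=F1\oplus(F\times F)$. Label the axes of the summand at $\pm\alpha$ as $[\alpha,z]=[-\alpha,z^{-1}]$, and put
$$\tau_{[\alpha,z]}[\beta,w]=\bigl[\beta-\langle\alpha,\beta\rangle\alpha,\ wz^{-\langle\alpha,\beta\rangle}\bigr]. \tag{4}$$

**The algebra $P_I(C)$.** Take $\Phi=\mathsf A_I$ and $J=S^2C$. Here either $C=\mathbb H$ and $|I|\ge3$, or $C=\mathbb O$ and $|I|=3$; we write $P_3(C)$ when $|I|=3$. Label the axes as $[x]_{ij}=[\bar x]_{ji}$. For distinct indices $i,j,k,l$, let $\tau_{[x]_{ij}}$ act by
$$[y]_{ij}\mapsto[x\bar yx]_{ij},\qquad [y]_{jk}\mapsto[xy]_{ik},\qquad [y]_{kl}\mapsto[y]_{kl}. \tag{5}$$

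We check the hypotheses of Lemma 2.1(b). The maps between summands are induced by isometries of the composition algebra, so each $\tau_a$ is a linear isometry. Equation (2) holds within a summand because $J$ is Jordan. For collinear summands both sides vanish, and for the remaining pairs both sides equal $b-a$.

The maps (4) are reflections of the abelian group $\mathbb Z\Phi\times F^\times$ for the form pulled back from $\mathbb Z\Phi$. So they are involutions and satisfy the conjugation identity. For (5), consider the Jordan algebra $H_I(C)$ of hermitian matrices with finitely many nonzero entries. Matrix multiplication shows that its axes
$$\tfrac12\bigl(E_{ii}+E_{jj}-xE_{ij}-\bar xE_{ji}\bigr) \tag{6}$$
obey exactly the rules (5). So the required identities hold there, and they survive the identification of $x$ with $-x$.

Thus $T(\Phi)$ and $P_I(C)$ are connected algebras of Jordan type.

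**Proposition 5.1.** *The algebras in Theorem A(3)–(5) are simple and not Jordan. The algebra $\bar P_3(\mathbb H)$ is Jordan.*

*Proof.* Simplicity follows from connectedness. Write $J_p=F1_p\oplus J_p^0$, where $J_p^0=\ker t$. This is possible because $t(1_p)\in\{2,4,8\}$. The subspace $J_p^0$ is nondegenerate, and it is orthogonal to $1_p$ and to all other summands. So the radical lies in the span of the $1_p$.

In a Jordan algebra, three orthogonal idempotents have no common $\frac12$-eigenvector. So three axes $a_1,a_2,a_3$ with pairwise product zero satisfy $\prod_i(1-\tau_{a_i})b=0$ for all $b$. In each row below, the component of this expression in the summand of $b$ is not a multiple of $1_p$. Hence the expression is nonzero modulo the radical.

| Algebra | $a_1,a_2,a_3$ | $b$ | Component |
|---|---|---|---|
| $T(\Phi)$ | $[\alpha_1,1],[\alpha_2,1],[\alpha_3,1]$ | $[\beta,1]$ | $b$ |
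| $P_I(\mathbb H)$ | $[1]_{12},[\mathbf i]_{12},[1]_{34}$ | $[1]_{23}$ | $[1]+[\mathbf i]$ |
| $P_3(\mathbb O)$ | $[1]_{12},[\mathbf i]_{12},[\mathbf j]_{12}$ | $[1]_{23}$ | $[1]+[\mathbf i]+[\mathbf j]+[\mathbf k]$ |

Here $\alpha_1,\alpha_2,\alpha_3,\beta$ is a base of a $\mathsf D_4$-subsystem with central node $\beta$, and $\mathbf i,\mathbf j,\mathbf k$ are the usual quaternion units.

For the last assertion, let $U=F^2$, so that the unit vectors of $\mathbb H$ form $SL(U)$. On the symplectic space $U^{\otimes3}$, let $\rho_{ij}(x)$ exchange factors $i$ and $j$, applying $x$ to the factor moved to position $i$ and $x^{-1}$ to the other. Then $\frac12(1-\rho_{ij}(x))$ is a self-adjoint projection of rank 2. It is therefore an axis in the Jordan algebra of self-adjoint operators, and its Peirce reflection is conjugation by $\rho_{ij}(x)$. These axes obey (5). Their inner products $\frac12\operatorname{tr}(ab)$ equal $\langle x,y\rangle^2$ for equal index pairs and $\frac14$ for different pairs. Now apply Lemma 2.1(c). ∎

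## 6. Proof of Theorem A

We use the classical list of simple Jordan algebras containing an axis ([J], and [OR] in infinite dimension). Over our algebraically closed field they are:

- $F$, the spin factors $F1\oplus V$ with $\dim V\ge2$, and $S^2V$ with $\dim V\ge3$;
- the finite-rank operators $V\otimes V'$ of a dual pair, the finite-rank self-adjoint operators on a symplectic space, and the Albert algebra.

Each has a trace $t$ with $t(a)=1$ for all axes and $(x,y)=t(xy)$. In the second group, if $f$ is the sum of two axes with product zero, the Peirce space $J_1(f)$ is a spin factor $Ff\oplus U$. Here $\dim U$ is $3$, $5$ or $9$, respectively.

### Step 0. Reductions

Suppose that the form on $A$ is nondegenerate, as it is when $A$ is simple. Let $a,b$ lie in distinct noncollinear cells. Then
$$-4ab=\tau_ba-a=\tau_ab-b .$$
By Theorem D, the first difference is orthogonal to all axes outside the cell of $a$, and the second to all axes outside the cell of $b$. Hence $ab=0$ and $\tau_ab=b$. It follows that $A$ is a direct sum of simple ideals, one for each connected component of $\mathcal P$.

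Now let $A$ be simple. Then $\mathcal P$ is connected, so all cells are conjugate under $\operatorname{Aut}A$. If there is only one cell, $A$ is Jordan. If the cells are single axes, Lemma 2.1(d) gives case (2).

From now on, assume that there are several cells and that each has more than one element.

### Step 1. Each $J_p$ is simple

Write $J=J_p$ and $B=B_p$. The algebra $\bar J$ is simple and Jordan. Pull its trace back to a linear form $t$ on $J$. For an axis $c\notin B$, the restriction of $(c,\cdot)$ to $J$ is $0$ or $t/4$. So the radical of $J$ is orthogonal to every axis of $A$, and it vanishes. Also $J\ne F$, since $|B|>1$.

### Step 2. Every axis $e$ of the algebra $J$ belongs to $B$

The function $(e,\cdot)$ is not constant on $B$. Otherwise $(e,\cdot)=\kappa t$ on $J$, so $(ex,y)=\kappa(x,y)$. Then $L_e$ would be scalar on $J$, forcing $J=Fe$. By irreducibility, there is therefore $a\in B$ with $(a,e)\notin\{0,\frac14\}$. So it suffices to prove that $e$ is an axis of $A$.

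By Lemma 4.1, $a$ and $e$ lie in a finite-dimensional subalgebra $J'$ spanned by elements of $B$. Put $U=J'_{1/2}(a)$. Let $x$ be an axis of $J'$ with $\lambda=(a,x)\ne0$, and write $x=\lambda(a+u+y)$ with $u=u(x)\in U$ and $y\in J'_0(a)$. Compare the components in $Fa$ and $J'_0(a)$ of the identity $2x(xa)-xa=\lambda x$. This gives
$$x=\phi(u):=\frac{a+u+u^2-\frac12(u,u)a}{1+\frac12(u,u)} .$$

Choose $b_1,\dots,b_k\in B\cap J'$ whose components in $U$ form a basis of $U$. By Theorem D(3) and (K2), the curves $\Gamma(a,b_i)$ consist of axes of $A$. Consider the rational map
$$\Gamma(a,b_1)\times\dots\times\Gamma(a,b_k)\dashrightarrow U,\qquad (x_i)\mapsto u(\tau_{x_1}\cdots\tau_{x_k}a).$$
It is regular at $(a,\dots,a)$. By (1), its differential there sends a tangent vector $v$ of the $i$th curve to $\pm2v$. So the differential is surjective and the map is dominant.

Hence $\phi(u)$ is an axis of $A$ for a dense set of $u\in U$. By Lemma 2.1(a), this holds wherever $\phi$ is defined. In particular, $e=\phi(u(e))$ is an axis of $A$.

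### Step 3. $J_p$ is a spin factor or $S^2V$

Let $q$ be collinear with $p$. As in Step 2, there are $b,b'\in B_q$ with $\lambda=(b,b')\ne0,1$. The automorphism $g=\tau_{b'}\tau_b$ preserves $B_p$. For every $a\in B_p$,
$$(a,ga)=(\tau_{b'}a,\tau_ba)=(\tau_ab',\tau_ab)=\lambda. \tag{7}$$
Fix $a\in B_p$ and put $c=\tau_ba=\tau_ab$. Then
$$ga=\tau_{b'}c=\tau_cb'=\tau_a\tau_b\tau_ab'=\tau_a\tau_b\tau_{b'}a=\tau_ag^{-1}a .$$
So $g^{-1}$ preserves the spin factor $\langle\!\langle a,ga\rangle\!\rangle$. It therefore fixes the identity $f$ of this spin factor, which is a sum of two axes with product zero.

Suppose $J_p$ is in the second group of the list. Then $g$ acts on $J_1(f)=Ff\oplus U$, and so induces an isometry of $U$. By Step 2, equation (7) applies to $\frac12(f+u)$ for every unit vector $u\in U$. Hence $g+g^{-1}$ acts on $U$ as the scalar $4\lambda-2\ne\pm2$. But an isometry of an odd-dimensional space has an eigenvalue $\pm1$. This is a contradiction.

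Write $V_p$ for the quadratic space underlying $J_p$.

### Step 4. Each line is a composition algebra

This step follows the familiar passage from groups with triality to Moufang loops, due to Glauberman and Doro. We need no results from that theory.

Let $\{p,q,r\}$ be a line. The bilinear map $x*y=t(y)x+t(x)y-4xy$ satisfies $a*b=\tau_ab=\tau_ba$ for $a\in B_p$ and $b\in B_q$. So it maps $J_p\times J_q$ to $J_r$. We claim that there is a bilinear map $m\colon V_p\times V_q\to V_r$ with
$$[u]*[v]=[m(u,v)]\quad\text{for all unit vectors }u,v .$$

In the spin factor case, $x\mapsto x*[v]$ is an algebra isomorphism, so $1*[v]=1$ for all unit vectors $v$. Hence $1*1=2$ and $1*v=0$. Likewise $u*1=0$. Take $m(u,v)=\frac12u*v$.

In the other case, restrict to finite-dimensional nondegenerate subspaces of $V_p$ and $V_q$ of dimension at least 2. Then $u^2*v^2$ is a symmetric matrix of rank one whose entries are polynomials of bidegree $(2,2)$ in $(u,v)$. By unique factorization it equals $d(u,v)\,m(u,v)^2$, with a bihomogeneous scalar polynomial $d$ and a bihomogeneous vector polynomial $m$. The axis $[u]*[v]$ depends on both $u$ and $v$, so $m$ has positive degree in each. Therefore $m$ is bilinear and $d$ is a constant, which we absorb into $m$. The map $m$ is unique up to sign. Fixing its value on one pair of unit vectors makes these maps compatible as the subspaces grow. This proves the claim.

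The map $m$ takes pairs of unit vectors to unit vectors, so it multiplies norms. For unit vectors $u_0,v_0$, the maps $m(\cdot,v_0)$ and $m(u_0,\cdot)$ are isometries. They are surjective, because $\tau_{[v_0]}B_p=B_r=\tau_{[u_0]}B_q$. Use them to identify $V_p$ and $V_q$ with $C:=V_r$. Then $C$ is a unital composition algebra, and
$$[x]_p*[y]_q=[xy]_r . \tag{8}$$
The axes $[1]_p\in B_p$ and $[1]_q\in B_q$ can be prescribed arbitrarily. Hurwitz's theorem, which needs no finiteness assumption [SV, §1.6], gives $\dim C\in\{2,4,8\}$.

### Step 5. The Fischer space

By Lemma 3.1, $N$ acts on $J_p$ through the identity component of $\operatorname{Aut}J_p$. This is $SO(V_p)$ or $PSO(V_p)=SO(V_p)/\{\pm1\}$. Let $\pi_p\colon N\to PSO(V_p)$ be the resulting homomorphism. By the Cartan–Dieudonné theorem and Step 0,
$$\pi_p(N_p)=PSO(V_p),\qquad \pi_q(N_p)=1\ \text{ for distinct noncollinear }p,q. \tag{9}$$
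On a line with coordinates (8), an element of $N$ is represented by $g_1,g_2,g_3\in SO(C)$ with
$$g_1(x)g_2(y)=g_3(xy). \tag{10}$$
In the case $S^2C$ this holds at first up to sign. The sign is constant by irreducibility, and we absorb it into $g_3$.

**Dimension 8.** By the principle of triality [SV, Chapter 3], (10) shows that $\pi_p,\pi_q,\pi_r$ have the same kernel. They give the three inequivalent 8-dimensional irreducible projective representations of the quotient $PSO_8$. By connectedness, every $\pi_s$ has this kernel and is equivalent to one of these three. By (9), any two points are collinear, so they give inequivalent representations. Hence $\mathcal P$ is a single line.

**Dimension 4.** The elements of $SO(C)$ are the maps $x\mapsto uxv^{-1}$ with $u,v\in SL_2$, and $PSO(C)=PGL_2\times PGL_2$. Let $\hat p$ be the set consisting of the kernels of the two resulting surjections $N\to PGL_2$. These kernels are distinct by (9). Equation (10) forces
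$$g_1(x)=u_1xu_2^{-1},\qquad g_2(y)=u_2yu_3^{-1},\qquad g_3(z)=u_1zu_3^{-1}.$$
Indeed, $xwy$ depends only on $xy$ only if $w$ is central. So on a line the sets $\hat p,\hat q,\hat r$ are the three edges of a triangle. For distinct noncollinear points, $\hat p$ and $\hat q$ are disjoint by (9).

Thus $\mathcal P$ is the edge set of a connected graph in which every path of length two closes to a triangle. Such a graph is complete. If $I$ is its vertex set, then $\mathcal P=\mathsf A_I/\{\pm1\}$.

**Dimension 2.** Here $J_p$ is a spin factor. Let $\Phi$ be the set of isotropic lines in the planes $V_p$, and denote the two lines in one plane by $\pm\alpha$. The group $N$ acts on the line $\alpha$ by a character $\chi_\alpha$, and $\chi_{-\alpha}=\chi_\alpha^{-1}$. Parametrize the cell of $\alpha$ as in (K3), with $x_+\in\alpha$, and put $h_\alpha(z)=\tau_{c(z)}\tau_{c(1)}$. Equations (3) and (8) give
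$$\chi_\beta(h_\alpha(z))=z^{n(\alpha,\beta)},$$
where the integers $n(\alpha,\beta)$ are as follows.

- We have $n(\alpha,\pm\alpha)=\pm2$, and $n=0$ between distinct noncollinear points.
- On a line, let $\alpha,\beta,\gamma$ correspond to the first factor of $C=F\times F$ at $p,q,r$. Then $\chi_\gamma=\chi_\alpha\chi_\beta$. The values of $n$ on $\pm\alpha,\pm\beta,\pm\gamma$ are the inner products in the root system $\mathsf A_2$ with $\gamma=\alpha+\beta$.

In particular, $n$ is symmetric. It therefore extends to a symmetric bilinear form on $Q\otimes\mathbb R$, where $Q$ is the group generated by the $\chi_\alpha$. Since $n(\alpha,\beta)=2$ only when $\alpha=\beta$, the set $\Phi$ embeds in this space. It is stable under its reflections.

If an element of $\Phi$ lies in the span of finitely many others, it is determined by its inner products with them. So every finite-dimensional subspace contains only finitely many elements of $\Phi$. Thus $\Phi$ is an irreducible, simply laced, locally finite root system. By [LN] it is $\mathsf A_I$, $\mathsf D_I$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$, and $\mathcal P=\Phi/\{\pm1\}$.

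### Step 6. Identification

In every case we now have $\mathcal P=\Phi/\{\pm1\}$. Let $W$ be the Weyl group. We construct a *lift*: a homomorphism $W\to\operatorname{Aut}A$ that sends each reflection $s_\alpha$ to $\tau_o$ for some axis $o$ in the cell of $\alpha$.

If $\Phi$ is finite, choose any axis in the cell of each simple root. Their involutions satisfy the Coxeter relations, by Step 0 and (2). So they define a lift.

If $I$ is infinite, fix a four-element subset $I_0$, an index $0\in I_0$, and a lift for the subsystem on $I_0$. For $j\notin I_0$, choose an axis $o_j$ in the cell of $\epsilon_j-\epsilon_0$. For finite $K\supseteq I_0$ and $j\notin K$, this root extends a suitable base on $K$ to a base on $K\cup\{j\}$. By induction, each such $K$ has a lift that extends the given one and uses the $o_j$. These lifts are unique, hence compatible, and together they give a lift of $W$.

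The stabilizer in $W$ of a root is generated by the reflections in roots orthogonal to it. By Step 0, it fixes the cell of that root pointwise.

Fix roots $\alpha,\beta$ with $\langle\alpha,\beta\rangle=-1$. In type $\mathsf A_I$, take $\alpha=\epsilon_1-\epsilon_2$ and $\beta=\epsilon_2-\epsilon_3$. Choose coordinates (8) on their line so that $s_\alpha$ and $s_\beta$ act as $\tau_{[1]_p}$ and $\tau_{[1]_q}$. By the preceding paragraph,
$$[w\alpha,x]:=w[x]_p\qquad(w\in W)$$
is well defined, and it labels all axes of $A$. We have $[-\alpha,x]=[\bar x]_p$, $[\alpha+\beta,x]=[x]_r$ and $[\beta,x]=[x]_q$. Hence
$$[-\alpha,x]=[\alpha,\bar x],\qquad \tau_{[\alpha,x]}[\beta,y]=\tau_{[\beta,y]}[\alpha,x]=[\alpha+\beta,xy],$$
and the same holds for every $W$-translate of $(\alpha,\beta)$.

The group $W$ is transitive on unordered pairs of roots with inner product $-1$. So we now know $(a,b)$ and $\tau_ab$ for all axes $a,b$, and Lemma 2.1(c) identifies $A$.

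- If $\Phi=\mathsf A_I$ and $J_p=F1\oplus C$, the axes match the matrices (6). So $A$ is Jordan.
- If $\Phi=\mathsf A_I$ and $J_p=S^2C$, then $A\cong\bar P_I(C)$. By Proposition 5.1, this is case (1), (4) or (5).
- Otherwise $C=F\times F$ and $A\cong\bar T(\Phi)$, which is case (3).

This proves Theorem A. ∎

We can now answer the question about exceptional groups that motivated the problem.

**Corollary 6.1.** *Let $A$ be a finite-dimensional simple algebra of Jordan type over an algebraically closed field. If $(\operatorname{Aut}A)^\circ$ is a simple group of exceptional type, then $A$ is the Albert algebra.*

*Proof.* For Jordan algebras this is classical. If the cells are single axes, all inner products of axes lie in $\{0,\frac14,1\}$. An axis is determined by its inner products with a basis of axes, so there are finitely many axes and $\operatorname{Aut}A$ is finite. In the remaining cases there are finitely many cells, and $(\operatorname{Aut}A)^\circ$ contains $N$ and preserves each cell. By (9) it has a quotient $PSO_2$, $PSO_4$ or $PSO_8$. ∎

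## 7. Proof of Theorem B

### Parts (1) and (2)

We first find spanning sets to which Lemma 2.1(d) applies.

If $\operatorname{char}F\ne3$, the axes $[\alpha,z]$ with $z^3=1$ form a closed basis of $T(\Phi)$. By (3), two of them in the same summand have inner product $\frac14$. So $T(\Phi)$ is a Matsuo algebra. For finite $\Phi$ it is the Matsuo algebra of $3^n{:}W$, whose continuous symmetries were found in [GSS] and [D3].

For $P_I(C)$, in any characteristic, use the 24 units of the Hurwitz quaternions or the 240 units of the integral octonions. They are closed under multiplication and conjugation. They form scaled root systems $\mathsf D_4$ and $\mathsf E_8$, so $\langle x,y\rangle\in\{0,\pm\frac12\}$ for $x\ne\pm y$. Their squares span $S^2C$, because the tensors $(\epsilon_i\pm\epsilon_j)^2$ span the symmetric square and $\mathsf E_8\supset\mathsf D_8$. The corresponding axes $[x]_{ij}$ satisfy Lemma 2.1(d). So $P_I(C)$ is a Matsuo quotient.

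By Theorem A, it remains to show that in characteristic 3 an algebra $A=\bar T(\Phi)$ from case (3) is not a Matsuo quotient.

Each conic $Y_\alpha=\{[\alpha,z]:z\in F^\times\}$ lies in a cell, and $A$ is not Jordan. So by Section 6, the algebra $J_p$ of each cell is a 3-dimensional spin factor or $S^2C$. The orthogonal projection $A\to J_p^0$ kills all axes outside $B_p$. Consequently:

$(*)$ If $Y$ is any spanning set of axes of $A$, then $Y\cap B_p$ and $1_p$ span $J_p$.

Suppose $J_p=S^2C$. A conic $Y_\alpha\subseteq B_p$ then consists of the $v^2$ for the unit vectors $v$ of a nondegenerate plane. The function $\langle w,v\rangle^2$ is constant on such a conic only if $w$ is orthogonal to the plane. The form is constant between different conics, so the conics in $B_p$ come from mutually orthogonal planes. All their elements, and $1_p$, then preserve each of these planes. This contradicts $(*)$.

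So each cell is a conic. A Matsuo quotient is spanned by axes whose inner products lie in $\{0,\frac14,1\}$, which in characteristic 3 is $\{0,1\}$. By $(*)$, these axes include two points $c(z),c(w)$ of one cell with $z\ne\pm w$. By (3), their inner product is neither 0 nor 1. This contradiction proves part (2).

### Part (3)

Let $F$ be any field of characteristic different from 2 and 3. We replace the multiplicative group in (4) by the additive group, for the root system $\{\epsilon_i-\epsilon_j:1\le i\ne j\le4\}$.

Let $E$ be the 18-dimensional space with basis $e_{ij}=e_{ji}$, $f_{ij}=-f_{ji}$, $h_{ij}=h_{ji}$ for $1\le i<j\le4$. For $z\in F$ put
$$[z]_{ij}=e_{ij}+zf_{ij}+z^2h_{ij}=[-z]_{ji}.$$
Let $\tau_{[z]_{ij}}$ be the linear map given by
$$[w]_{ij}\mapsto[2z-w]_{ij},\qquad [w]_{jk}\mapsto[z+w]_{ik},\qquad [w]_{kl}\mapsto[w]_{kl}.$$
Define a form by placing all $f_{ij}$ and $h_{ij}$ in its radical and setting
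$$(e_{ij},e_{ij})=1,\qquad (e_{ij},e_{jk})=\tfrac14,\qquad (e_{ij},e_{kl})=0 .$$

The hypotheses of Lemma 2.1(b) hold as for (4). The only new point is equation (2) within a summand. It reads $[2z-w]-[2w-z]=3([z]-[w])$, which holds coefficient by coefficient. So $E$ is a connected algebra of Jordan type. The four axes $[0]_{12},[0]_{23},[0]_{34},[1]_{12}$ generate all $[n]_{ij}$ with $n\in\mathbb Z$, and hence generate $E$.

*The algebra $E$ is not Jordan.* Comparing coefficients of $zw$ in (1) gives
$$f_{ij}^2=h_{ij},\qquad f_{ij}f_{jk}=-\tfrac12h_{ik},\qquad f_{ij}f_{kl}=0 .$$
The axes $e_{12}$ and $e_{34}$ have product zero, and $x=f_{13}+f_{32}+f_{24}+f_{41}$ is a $\frac12$-eigenvector for both. In a Jordan algebra the Peirce rules would give $x^2\in Fe_{12}+Fe_{34}$. But
$$x^2=h_{13}+h_{23}+h_{24}+h_{14}-2h_{12}-2h_{34}.$$

*The algebra $E$ is not a Matsuo quotient.* We may extend scalars to the algebraic closure. Let $V$ be the 3-dimensional quadratic space spanned by the roots. There is a form-preserving homomorphism $E\to S^2V$ that sends $e_{ij}$ to $\frac12(\epsilon_i-\epsilon_j)^2$ and kills all $f_{ij}$ and $h_{ij}$. It sends each axis to $v^2$ for some unit vector $v$.

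If $E$ were a Matsuo quotient, it would have a basis of axes with pairwise inner products in $\{0,\frac14\}$. We would obtain unit vectors $v_1,\dots,v_{18}\in V$ with $\langle v_r,v_s\rangle^2\in\{0,\frac14\}$ for $r\ne s$. The cubic form
$$y\mapsto\langle v_r,y\rangle\bigl(4\langle v_r,y\rangle^2-\langle y,y\rangle\bigr)$$
takes the value 3 at $v_r$ and vanishes at every other $v_s$. So these 18 forms would be linearly independent. But the space of ternary cubic forms has dimension 10. ∎

By [GSt], four is the least possible number of generators for a counterexample.
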